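\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\SB}{\mathbf{B}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
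\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title[Quot schemes on curves via a stack of pairs]
{Birational geometry of Quot schemes on curves:\\ a short proof via a stack of pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a vector bundle on a smooth complex projective curve of genus at least two.
Gangopadhyay and Ito proved that its Quot schemes of large degree and fixed
determinant are Mori dream spaces, that their small modifications are moduli
spaces of stable pairs, and they found the nef, movable and effective cones.
We give a short proof of these results, including the relative version and
pairs of every rank. The moduli spaces are open in one stack of pairs, which is
locally factorial by a single dimension count. On this stack, the stable base
loci of determinant line bundles are the unstable loci, and the cones can be
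read off from this.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a smooth projective curve $C$ of genus $g$ over $\C$, together with a vector
bundle $E^0$ of rank $r\geq 1$ and degree $e$. The quotients of $E^0$ of rank $k$
and degree $n$ form the Quot scheme $\Quot_C(E^0,k,n)$, and taking determinants
maps it to $\Pic^n(C)$.

For $C=\PP^1$ and trivial $E^0$, Str\o mme \cite{Str} found the Picard group and
the nef cone of this scheme, and Ito \cite{Ito} proved that it is a Mori dream
space in the sense of Hu and Keel \cite{HK}. From now on let $g\geq 2$. For large
$n$, irreducibility is due to Bertram, Daskalopoulos and Wentworth \cite{BDW}
when $E^0$ is trivial, and to Popa and Roth \cite{PR} in general. Gangopadhyay
and Sebastian proved local factoriality and computed the Picard groups
\cite{GS1}. For trivial $E^0$ they also obtained nef and effective cones of the
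fibers over $\Pic^n(C)$ \cite{GS2}. Gangopadhyay and Ito \cite{GI} then showed
that these fibers are Mori dream spaces for every $E^0$, and described all their
small $\Q$-factorial modifications (SQMs). Our aim is to give a simpler proof of
their theorem.

The SQMs are moduli spaces of pairs. Put $E_0\coloneqq (E^0)^\vee$. For
$\delta>0$, Wandel \cite{Wan} and Lin \cite{Lin} constructed a projective moduli
space $M_{C,\delta}(E_0,s,d)$ of $\delta$-semistable homomorphisms
$\alpha:E_0\to E$, where $E$ has rank $s$ and degree $d$. The stability condition
goes back to Bradlow \cite{Bra}, and Thaddeus \cite{Tha} analysed its variation
for $r=1$ and $s=2$. It is convenient to replace $\delta$ by
$\tau\coloneqq (d+\delta)/s$. The following notation is in force throughout.

\begin{itemize}
\item The integer $s\geq 1$ is fixed, and $d$ is sufficiently large in terms of
$C$, $E_0$ and $s$. A subscript $L$ denotes the fiber of the determinant map over
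an arbitrary point $[L]$ of $J\coloneqq\Pic^d(C)$.

\item Put $\tau_0\coloneqq d/s$. Put $\tau_{\max}\coloneqq\infty$ if $s\leq r$,
and $\tau_{\max}\coloneqq (d+e)/(s-r)$ if $s>r$. For $1\leq t\leq r$, let $e_t$
be the least degree of a rank $t$ quotient of $E_0$.

\item A \emph{wall} is a number $d'/s'\in(\tau_0,\tau_{\max}]$, where $s'$ and
$d'$ are integers such that
\[
1\leq s'<s,\qquad\text{and}\qquad d-d'\geq e_{s-s'}\ \text{ in case }s-s'\leq r .
\]
There are finitely many walls $\tau_1<\dots<\tau_N$. If $s>r$, then
$\tau_N=\tau_{\max}$. If $s\leq r$, we put $\tau_{N+1}\coloneqq\infty$.

\item Let $\ell$ be $N+1$, $N-1$ or $N$ according as $s\leq r$, $s=r+1$ or
$s\geq r+2$. Thus $\tau_\ell=\tau_{\max}$, except that $\tau_\ell=d+e-1$ when
$s=r+1$.

\item If $s<r$, put $k\coloneqq r-s$ and $n\coloneqq d+e$. Symbols such as
$N'$, $\tau'_j$, $M'_j$ refer to $(E^0,k,n)$ in place of $(E_0,s,d)$. We identify
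$\Pic^n(C)$ with $J$ by tensoring with $\det E_0$.
\end{itemize}

We shall see that $M_{C,\delta}(E_0,s,d)$ is one and the same fine moduli space
$M_i$ for all $\tau\in(\tau_{i-1},\tau_i)$, and that for $s\leq r$
\begin{equation}\label{eq_quot}
\Quot_C(E^0,r-s,d+e)\xrightarrow{\ \sim\ }M_{N+1},\qquad
[E^0\stackrel{q}{\twoheadrightarrow}B]\mapsto[E_0\to(\ker q)^\vee].
\end{equation}
Let $\mc E$ be the universal sheaf, $p$ the projection along $C$, and $x\in C$ a
point. In additive notation, and modulo pullbacks from $J$, define
\[
\lambda\coloneqq(\det\mc E)|_x,\qquad \nu\coloneqq\det Rp_*\mc E,\qquad
\theta(a,b)\coloneqq\bigl(b-a(g-1)\bigr)\lambda-a\nu .
\]

\begin{theorem}[Gangopadhyay--Ito]\label{thm_SQM}\mbox{}
\begin{enumerate}
\item Let $s\geq2$ and $1\leq i\leq\ell$. Then $M_i$ and $M_{i,L}$ are integral,
normal, locally factorial local complete intersections, and
\[
\Pic(M_i/J)\simeq\Pic(M_{i,L})=\Z\lambda\oplus\Z\nu .
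\]
The maps $[(E,\alpha)]\mapsto[(E,\alpha)]$ make $M_1,\dots,M_\ell$ SQMs of one
another, and likewise their fibers over $[L]$.
\item If $2\leq s\leq r-2$, then
$[\alpha:E_0\twoheadrightarrow E]\mapsto[E^0\to(\ker\alpha)^\vee]$ defines SQMs
$M_i\dashrightarrow M'_j$ and $M_{i,L}\dashrightarrow M'_{j,L}$ for
$1\leq j\leq N'+1$.
\item The remaining spaces, $M_1$ for $s=1$ and $M_N$ for $s=r+1$, are projective
bundles over $J$.
\end{enumerate}
\end{theorem}

We identify Picard groups by means of these SQMs, and write
$\langle u,v\rangle$ for $\R_{\geq0}u+\R_{\geq0}v$. Put
$\theta_i\coloneqq\theta(1,\tau_i)$ for $0\leq i\leq N$,
$\theta'_j\coloneqq\theta(-1,\tau'_j)$ for $0\leq j\leq N'$, and
$\theta_{N+1}=\theta'_{N'+1}\coloneqq\lambda$.

\begin{theorem}[Gangopadhyay--Ito]\label{thm_cones}
Let $s\geq2$ and $1\leq i\leq\ell$. The classes $\lambda,\nu$ form a basis of
$N^1(M_{i,L})_\R$, and the cones are as follows.
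\begin{enumerate}
\item $\Nef(M_{i,L})=\langle\theta_{i-1},\theta_i\rangle$. If $s\leq r-2$, then
$\Nef(M'_{j,L})=\langle\theta'_{j-1},\theta'_j\rangle$ for $1\leq j\leq N'+1$.
In each case both generators are semiample.
\item $\Eff(M_{i,L})=\langle\theta(s,d),\,\theta(s-r,d+e)\rangle$.
\item $\Mov(M_{i,L})$ is the union of all the cones in \textup{(1)}. Explicitly,
\[
\Mov(M_{i,L})=
\begin{cases}
\langle\theta_0,\lambda\rangle & \text{if } s=r-1,\\
\langle\theta_0,\theta(1,d+e-1)\rangle & \text{if } s=r+1,\\
\Eff(M_{i,L}) & \text{otherwise.}
\end{cases}
\]
\end{enumerate}
The same statements hold for $M_i$ and $M'_j$ relative to $J$. Consequently
$M_{i,L}$ is a Mori dream space and $M_i\to J$ is a Mori dream morphism.
\end{theorem}

Since a projective bundle is a Mori dream morphism, these statements and
\eqref{eq_quot} contain Theorems 1.1, 1.2 and 9.1 of \cite{GI}. In the notation
of that paper, $\nu$ is $\mu$, the numbers $s\tau_i-d$ for $1\leq i\leq N$ form
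the set $\Gamma$, and $\theta(1,d+e-1)$ is $\gamma'$. The class $\theta(s-r,d+e)$
is a positive multiple of $\theta'_0$, $\lambda$ or $\gamma$ according as $s<r$,
$s=r$ or $s>r$.

The proof in \cite{GI}, which is the only earlier one we know, crosses the walls
one at a time. It bounds the flipping loci by induction on $s$ and on $\delta$,
and compares Picard numbers using the results of \cite{PR} and \cite{GS1}. It also
needs two appendices for $g=2$, and the canonical class for $s=r\pm1$. We replace
these steps by two observations about the stack $\mc P$ of \emph{all} pairs with
$\mu_{\min}(E)\geq\mu_{\min}(E_0)$.
\begin{enumerate}[label=(\roman*)]
\item The fiber dimension of $(E,\alpha)\mapsto E$ jumps by an amount bounded
independently of $d$, and only over a locus whose codimension grows with $d$. So
$\mc P$ is a local complete intersection which, outside high codimension, is a
vector bundle over an open substack of the stack of sheaves
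(Proposition \ref{prop_P}).
\item The stable base locus of $\theta(1,\tau)$ on $\mc P$ consists exactly of the
pairs that are unstable for the parameter $\tau$ (Proposition \ref{prop_base}).
\end{enumerate}

No result of \cite{GI}, \cite{PR}, \cite{GS1} or \cite{GS2} is used. The general
theorems that we quote are stated in \S\ref{subsec_tools}. Several ideas are
borrowed, however. Local factoriality is deduced from Grothendieck's theorem as in
\cite{GS1}. Lemma \ref{lem_walls} adapts the description of the walls in
\cite[\S6]{GI} and the extensions used in \cite[\S4]{GI}, and \eqref{eq_dual} is
the computation of \cite[Lemma 9.2]{GI}. The sections in (ii) are a variant of the
theta functions of Faltings \cite{Fal}; Hein and Truong \cite{HT} have constructed
related ones for holomorphic triples. The vanishing in (ii) is the
Hilbert--Mumford argument with Rees degenerations, which is developed for stacks
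in \cite{Hei}.

After the preliminaries of \S\ref{sec_prelim}, we prove (i) in \S\ref{sec_dim}
and interpret the walls in \S\ref{sec_walls}. Theorem \ref{thm_SQM} follows in
\S\ref{sec_SQM}. We prove (ii) and compute the nef cones in \S\ref{sec_nef}, and
complete the proof of Theorem \ref{thm_cones} in \S\ref{sec_main}.

All schemes and stacks are over $\C$, and $\PP(V)$ is the space of lines in $V$.
The projections from $S\times C$ to $S$ and $C$ are $p$ and $p_C$.

\section{Preliminaries}\label{sec_prelim}

\subsection{Stability of pairs}
A \emph{pair} $(E,\alpha)$ is a coherent sheaf $E$ on $C$ with a homomorphism
$\alpha:E_0\to E$, possibly zero. Isomorphisms of pairs must commute with
$\alpha$. Unless we say otherwise, $E$ has rank $s$ and degree $d$.

\begin{definition}
Let $\delta>0$. A pair is \emph{$\delta$-semistable} if $E$ is locally free,
$\alpha\neq0$, and every subsheaf $0\neq A\subsetneq E$ satisfies
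\[
\frac{\deg A+\varepsilon_A\delta}{\rank A}\leq\frac{d+\delta}{s}.
\]
Here $\varepsilon_A=1$ if $\im\alpha\subset A$, and $\varepsilon_A=0$ otherwise.
The pair is \emph{$\delta$-stable} if all these inequalities are strict.
\end{definition}

We give torsion sheaves the slope $\infty$, so that a non-zero torsion subsheaf is
the first step of the Harder--Narasimhan (HN) filtration. Let $\mu_{\max}$ and
$\mu_{\min}$ denote the largest and smallest HN slopes, with
$\mu_{\min}(0)=\infty$. A lower bound for $\mu_{\min}$ is inherited by quotients
and by extensions. Put $m\coloneqq\mu_{\min}(E_0)$. Every pair satisfies
\begin{equation}\label{eq_image}
\mu_{\min}(\im\alpha)\geq m,\qquad \deg(\im\alpha)\geq-r|m| .
\end{equation}

\begin{lemma}\label{lem_tau}
Let $\delta>0$ and $\tau=(d+\delta)/s$. A pair is $\delta$-semistable if and only
if
\begin{equation}\label{eq_ss}
\mu_{\max}(E)\leq\tau\leq\mu_{\min}(\coker\alpha),
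\end{equation}
and $\delta$-stable if and only if both inequalities are strict.
\end{lemma}

\begin{proof}
The first inequality forces $E$ to be locally free. The second forces
$\alpha\neq0$, as $\tau>\mu(E)$. The definition asks that $\deg A\leq\tau\rank A$
for all $A$, and that $\deg A+\delta\leq\tau\rank A$ when $\im\alpha\subset A$.
Since $d+\delta=\tau s$, the latter condition reads
$\deg(E/A)\geq\tau\rank(E/A)$. The strict case is the same.
\end{proof}

This is Bradlow's form of the condition \cite{Bra}. For any real $\tau$, we call a
pair \emph{semistable at $\tau$} if \eqref{eq_ss} holds, and \emph{stable at
$\tau$} if it holds strictly. A stable pair has no automorphism $\varphi\neq1$,
because $\varphi-1$ factors through a map $\coker\alpha\to E$.

\subsection{Mori dream morphisms}
For a morphism $\pi:X\to U$, write $\Pic(X/U)=\Pic(X)/\pi^*\Pic(U)$. The
\emph{stable base locus} $\SB(D)$ of $D\in\Pic(X/U)_\Q$ is the common zero locus
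of the sections of positive multiples of $D$, where sections are taken locally
over $U$. The class $D$ is \emph{effective}, \emph{movable} or \emph{semiample}
over $U$ if $\SB(D)$ has codimension at least one, has codimension at least two,
or is empty, respectively.

\begin{definition}[\cite{HK}, \cite{Oht}]\label{def_MDS}
A projective morphism $X\to U$ of normal quasi-projective varieties is a
\emph{Mori dream morphism} if
\begin{enumerate}
\item $X$ is $\Q$-factorial, with $\Pic(X/U)_\Q=N^1(X/U)_\Q$;
\item finitely many semiample classes generate $\Nef(X/U)$;
\item $\Mov(X/U)$ is the union of the nef cones of finitely many SQMs of $X$ over
$U$, each of which satisfies (2).
\end{enumerate}
When $U$ is a point, $X$ is called a \emph{Mori dream space}.
\end{definition}

\subsection{Results from the literature}\label{subsec_tools}
We use the following five theorems.

\begin{enumerate}[label=(\Alph*)]
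\item Semistability of pairs is open in flat families. If every
$\delta$-semistable pair is $\delta$-stable, then the functor of flat families of
such pairs is represented by the projective scheme $M_{C,\delta}(E_0,s,d)$
\cite[Theorem 3.8]{Wan}, \cite[Theorem 1.1]{Lin}.

\item The stack $\Coh(s,d)$ of coherent sheaves of rank $s$ and degree $d$ is
smooth and irreducible of dimension $s^2(g-1)$. The stack of exact sequences
$0\to F_1\to F\to F_2\to0$ is smooth of relative dimension $-\chi(F_2,F_1)$ over
the stack parametrizing $(F_1,F_2)$ \cite[Appendix A]{Ho1}.

\item For $s\geq2$, the stack of rank $s$ bundles $E$ equipped with an isomorphism
$L\simeq\det E$ has Picard group $\Z$, generated by $\nu$
\cite{BL}, \cite[Theorem 3.1]{Ho2}.

\item For every semistable bundle $S$ on $C$, there is a bundle $F\neq0$ with
$H^0(S\otimes F)=H^1(S\otimes F)=0$ \cite[Theorem I.2]{Fal}.

\item A local complete intersection whose singular locus has codimension at least
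four is locally factorial \cite[Exp.~XI, Corollaire 3.14]{SGA2}.
\end{enumerate}

Statement (B) gives the familiar formula for the codimension of an HN stratum
(compare \cite[\S7]{AB}). If the factors $F_1,\dots,F_l$ have ranks $s_i$ and
degrees $d_i$, the codimension is
\begin{equation}\label{eq_codim}
-\sum_{i<j}\chi(F_i,F_j)=\sum_{i<j}\bigl(s_jd_i-s_id_j+s_is_j(g-1)\bigr).
\end{equation}
For $s\geq1$, the fibers of $\det:\Coh(s,d)\to J$ are smooth and irreducible.
Tensoring with $\Pic^0(C)$ permutes them transitively and preserves the strata, so
\eqref{eq_codim} holds in every fiber. A torsion factor of length $j$ contributes
$js$ to the sum, and any two factors of positive rank contribute at least
$g\geq2$. In particular, for $s\geq2$ the complement of the locus of semistable
bundles has codimension at least two.

The classes $\lambda,\nu\in\Pic(S/J)$ make sense for any flat family $\mc E$ of
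sheaves on $S\times C$. The class $\lambda$ does not depend on $x$, because
$\det\mc E$ differs from the pullback of a Poincar\'e bundle by a line bundle from
$S$. As $K(C)$ is generated by $\mc O_C$ and points, every bundle $F$ on $C$
satisfies
\begin{equation}\label{eq_twist}
\det Rp_*(\mc E\otimes p_C^*F)=(\deg F)\lambda+(\rank F)\nu .
\end{equation}

Two standard facts about schemes pass to algebraic stacks by smooth descent.
Removing a closed substack of codimension at least two from a locally factorial
stack changes neither its line bundles nor their sections. A vector bundle over a
smooth stack has the same Picard group as its base.

\section{Dimension estimates}\label{sec_dim}

From now on $s\geq2$, unless stated otherwise. Let $\mc B\subset\Coh(s,d)$ be the
open substack defined by $\mu_{\min}(E)\geq m$. It consists of finitely many HN
strata, so it is of finite type. Define
\[
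\mc P\coloneqq\{(E,\alpha)\mid E\in\mc B,\ \alpha\in\Hom(E_0,E)\}.
\]
We allow $E$ to have torsion and $\alpha$ to vanish. If a pair is semistable at
some $\tau$, then $\mu_{\min}(\coker\alpha)\geq\tau\geq d/s\geq m$, so it lies in
$\mc P$ by \eqref{eq_image}. Call an open substack of $\mc P$ \emph{large} if its
complement has codimension at least two in every fiber $\mc P_L$.

\subsection{The stack of pairs}

\begin{proposition}\label{prop_P}
The stacks $\mc P$ and $\mc P_L$ are integral, normal, locally factorial local
complete intersections, and $\mc P\to J$ is flat. The open substack
$\mc V\subset\mc P$ where $E$ is a semistable bundle is large, and is a vector
bundle over the stack of semistable bundles.
\end{proposition}

\begin{proof}
Put $\chi_0\coloneqq\chi(E_0,E)$ and $m_1\coloneqq\mu_{\max}(E_0)+2g-2$. By Serre
duality,
\begin{equation}\label{eq_vanish}
H^1(E^0\otimes E)=0\quad\text{whenever}\quad\mu_{\min}(E)>m_1 .
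\end{equation}
Let $\mc Z\subset\mc B$ be the closed substack where $\mu_{\min}(E)\leq m_1$.
Then $\mc P$ is a vector bundle of rank $\chi_0$ over $\mc B\setminus\mc Z$. For a
stratum in $\mc Z$, the terms of \eqref{eq_codim} with $j=l$ add up to at least
\[
s_ld-sd_l=s_l\bigl(d-s\mu_{\min}(E)\bigr)\geq d-sm_1 .
\]
So $\mc Z$ has codimension at least $d-sm_1$.

Fix an effective divisor $Z$ on $C$ of degree $z>m_1-m$. For $E\in\mc B$, let
$\bar E$ be its quotient by torsion. Then $H^1(E^0\otimes\bar E(Z))=0$ by
\eqref{eq_vanish}, and hence
\[
h^1(E^0\otimes E)=h^1(E^0\otimes\bar E)\leq rsz .
\]
Once $d\geq sm_1+rsz+4$, the preimage of $\mc Z$ in $\mc P$ therefore has
dimension at most
\[
\dim\mc B-(d-sm_1)+\chi_0+rsz\leq\dim\mc B+\chi_0-4 .
\]

On the other hand, locally on $\mc B$ the complex $Rp_*(p_C^*E^0\otimes\mc E)$ is
a map of vector bundles $K^0\to K^1$, compatibly with base change. Thus $\mc P$
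is cut out by $\rank K^1$ equations in the smooth total space of $K^0$, and each
of its components has dimension at least $\dim\mc B+\chi_0$. So no component lies
over $\mc Z$. It follows that $\mc P$ is an irreducible local complete
intersection, smooth outside codimension four. It is reduced and normal by Serre's
criterion, and locally factorial by (E).

The same argument applies over $\mc B_L$. Flatness follows, since $\mc P$ is
Cohen--Macaulay and its fibers over the smooth variety $J$ have codimension $g$.
Finally, the semistable bundles lie in $\mc B_L\setminus\mc Z$, and their
complement there has codimension at least two. This proves the last assertion.
\end{proof}

\begin{corollary}\label{cor_pic}
$\Pic(\mc P_L)=\Z\lambda\oplus\Z\nu$.
\end{corollary}

\begin{proof}
Let $\Bun_L\subset\Coh(s,d)_L$ be the locus of bundles and $\Bun^{ss}_L$ its
semistable part. By Proposition \ref{prop_P},
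\[
\Pic(\mc P_L)=\Pic(\mc V_L)=\Pic(\Bun^{ss}_L)=\Pic(\Bun_L).
\]
The stack in (C) is the complement of the zero section in the line bundle
$\lambda$ over $\Bun_L$. Hence $\Pic(\Bun_L)/\Z\lambda$ is freely generated by
$\nu$. Moreover $\lambda$ has infinite order, because the scalar automorphisms of
$E$ act on it with weight $s$.
\end{proof}

\subsection{Pairs outside codimension two}

Let $\mc U\subset\mc V$ be the open substack where $\alpha$ has rank
$\min\{r,s\}$ at the generic point of $C$.

\begin{lemma}\label{lem_U}\mbox{}
\begin{enumerate}
\item $\mc U$ is large.
\item The pairs for which $\alpha$ drops rank at some point of $C$ form a
non-empty closed substack of $\mc U_L$ of codimension $|r-s|$.
\item Outside codimension two in $\mc U_L$, the sheaf $\coker\alpha$ is a
semistable bundle if $s\geq r+2$, and has torsion of length at most one if
$s=r+1$.
\end{enumerate}
\end{lemma}

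\begin{proof}
Fix a semistable $E$ and distinct points $x,y\in C$. By \eqref{eq_vanish} applied
to $E(-x-y)$, the linear map $\alpha\mapsto(\alpha(x),\alpha(y))$ is surjective.
The $s\times r$ matrices of non-maximal rank form an irreducible variety of
codimension $|r-s|+1$. So the $\alpha$ that drop rank at both $x$ and $y$ have
codimension at least two, which gives (1).

Likewise, the pairs $(x,\alpha)$ with $\alpha(x)$ of non-maximal rank form an
irreducible variety of dimension $\chi_0-|r-s|$. At its general point $\alpha$ has
maximal rank somewhere. Its projection to $\Hom(E_0,E)$ is therefore generically
finite, which gives (2).

If $s>r$, then $\mc U$ is open in the stack of exact sequences
$0\to E_0\to E\to G\to0$. By (B), the map $\mc U\to\Coh(s-r,d+e)$ sending a pair
to $G=\coker\alpha$ is smooth. It is compatible with determinants, so (3) follows
from \eqref{eq_codim} for $G$.
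\end{proof}

\begin{corollary}\label{cor_range}
The open substack of pairs semistable at $\tau\in\R$ is large if
$\tau_0\leq\tau\leq\tau_\ell$. Its complement has codimension one in every
$\mc P_L$ if $\tau_\ell<\tau\leq\tau_{\max}$. For all other $\tau$ it is empty.
\end{corollary}

\begin{proof}
On $\mc U_L$ we have $\mu_{\max}(E)=\tau_0$. By Lemma \ref{lem_U}, outside
codimension two we also have $\mu_{\min}(\coker\alpha)=\tau_{\max}$, with one
exception: for $s=r+1$ it equals $d+e-1$ along a non-empty divisor. Now apply
\eqref{eq_ss}. The last assertion uses that a non-empty open substack of
$\mc P_L$ is dense.
\end{proof}

\section{Description of the walls}\label{sec_walls}

\begin{lemma}\label{lem_walls}
Let $\tau>\tau_0$.
\begin{enumerate}
\item If some pair is semistable but not stable at $\tau$, then $\tau$ is a wall.
\item If $\tau$ is a wall, then every $\mc P_L$ contains a pair with
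\[
\mu_{\max}(E)<\tau=\mu_{\min}(\coker\alpha).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\tau\leq\tau_{\max}$ by Corollary \ref{cor_range}. If
$\mu_{\max}(E)=\tau$, let $S$ be the first HN step of $E$ and put $E_1=E/S$.
Otherwise let $S$ be the last HN quotient of $\coker\alpha$ and put
$E_1=\ker(E\to S)$. In both cases $S$ is a bundle of slope $\tau$, and the induced
map $\alpha_1:E_0\to E_1$ satisfies $\mu_{\min}(\coker\alpha_1)\geq\tau$.

Let $s'$ and $d'$ be the rank and degree of $S$. Then $s'<s$, as
$\tau\neq\mu(E)$. If $\alpha_1$ is generically surjective, then
$d-d'\geq\deg(\im\alpha_1)\geq e_{s-s'}$. If not, \eqref{eq_image} gives
$d-d'\geq\tau-r|m|$, and this exceeds every $e_t$ because $\tau>d/s$.

(2) Write $\tau=d'/s'$ as in the definition of a wall, and put $t=s-s'$ and
$c=d-d'$. The inequalities $\tau_0<\tau\leq\tau_{\max}$ give
\begin{equation}\label{eq_tc}
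c<t\tau,\qquad\text{and}\qquad c+e\geq(t-r)\tau\ \text{ if }t>r .
\end{equation}
We first find a pair $(E_1,\alpha_1)$ of rank $t$ and degree $c$ with
\[
\mu_{\max}(E_1)<\tau\leq\mu_{\min}(\coker\alpha_1).
\]
Choose $c_0$, independent of $d$, such that \S\ref{sec_dim} applies to the ranks
$2,\dots,s-1$ in all degrees $\geq c_0$. If $t\geq2$ and $c\geq c_0$, a general
pair will do, by Corollary \ref{cor_range} and \eqref{eq_tc}. Since $\tau$ is
large, \eqref{eq_tc} shows that this covers the case $t>r$.

In the remaining cases $t\leq r$, so $c\geq e_t$. Embed a quotient bundle of $E_0$
of rank $t$ and degree $e_t$ in a bundle $E_1$ of rank $t$ and degree $c$. Then
$\coker\alpha_1$ is torsion. If $t=1$, then $\mu_{\max}(E_1)=c<\tau$. If $c<c_0$,
then $\mu_{\min}(E_1)\geq m$ bounds $\mu_{\max}(E_1)$ independently of $d$, so
again $\mu_{\max}(E_1)<\tau$.

Now take a stable bundle $S$ of rank $s'$ and determinant
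$L\otimes(\det E_1)^{-1}$. Its slope is $\tau>\mu(E_1)$, so $\chi(S,E_1)<0$ and
there is a non-split extension
\[
0\to E_1\to E\to S\to0 .
\]
Let $\alpha$ be the composite $E_0\to E_1\to E$. Its cokernel is an extension of
$S$ by $\coker\alpha_1$, so $\mu_{\min}(\coker\alpha)=\tau$. A stable subsheaf of
$E$ of slope $\geq\tau$ could not lie in $E_1$. It would therefore map
isomorphically onto $S$ and split the extension. Hence $\mu_{\max}(E)<\tau$.
\end{proof}

\section{The SQMs}\label{sec_SQM}

By \eqref{eq_ss}, the parameters at which a given pair is semistable form a closed
interval. By Lemma \ref{lem_walls} (1), each finite endpoint of this interval is
$\tau_0$ or a wall. So on $(\tau_{i-1},\tau_i)$ semistability does not depend on
$\tau$ and coincides with stability. By (A), the corresponding open substack of
$\mc P$ is a projective scheme, namely $M_i$. Its points are also semistable at
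$\tau_{i-1}$, and at $\tau_i$ if $i\leq N$.

For the same reason, when $s\leq r$ a pair lies in $M_{N+1}$ exactly when
$\mu_{\max}(E)<\infty=\mu_{\min}(\coker\alpha)$. This says that $E$ is locally
free and $\alpha^\vee:E^\vee\to E^0$ is injective. A family of maps between
bundles is injective on fibers if and only if it is injective with flat cokernel.
This proves \eqref{eq_quot}. The same description holds for $s=1$, where there are
no walls and a stable pair is just a non-zero map to a line bundle.

Suppose that $s<r$. Applying \eqref{eq_quot} to $(E^0,k,n)$ gives
\[
M'_{N'+1}=\mc Q'\coloneqq\Quot_C(E_0,s,d).
\]
This scheme is also the open substack of $\mc P$ where $\alpha$ is surjective. On
$\mc Q'\times C$ the two universal sheaves are related by
\begin{equation}\label{eq_univ}
0\to\mc E'^{\vee}\to p_C^*E_0\to\mc E\to0 .
\end{equation}
Hence $\lambda=\lambda'$ on $\mc Q'$. By Serre duality and \eqref{eq_twist},
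\[
\nu=-\det Rp_*\mc E'^\vee=-\det Rp_*(\mc E'\otimes p_C^*\omega_C)
=-\nu'-(2g-2)\lambda' .
\]
In other words,
\begin{equation}\label{eq_dual}
\theta'(a,b)=\theta(-a,b)\quad\text{on }\mc Q'.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_SQM}]
(1) By Corollary \ref{cor_range}, $M_1,\dots,M_\ell$ are large open substacks of
$\mc P$. Proposition \ref{prop_P} and Corollary \ref{cor_pic} now give everything
except the relative Picard group.

Let $D\in\Pic(M_i)$. The morphism $M_i\to J$ is flat and projective with integral
fibers. So for $a,b\in\Z$, the set of $[L]$ such that $D-a\lambda-b\nu$ is trivial
on $M_{i,L}$ is closed. These countably many sets cover $J(\C)$, so one of them is
all of $J$. For that $(a,b)$, the class $D-a\lambda-b\nu$ comes from $J$ by the
seesaw principle. Thus $\lambda$ and $\nu$ generate $\Pic(M_i/J)$. They are
independent there because they are independent on a fiber.

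(2) If $s\leq r-2$, then $\mc Q'$ is large in $\mc P$ by Lemma \ref{lem_U} (1)
and (2). So $M'_{N'+1}$ is an SQM of $M_i$, and likewise on fibers. Now apply (1)
to $(E^0,k,n)$.

(3) For $s=1$, by \eqref{eq_vanish}, $M_1$ is the projective bundle with fibers
$\PP(\Hom(E_0,L))$.

Let $s=r+1$, and let $(E,\alpha)$ be semistable at some $\tau\in(d+e-1,d+e)$. Put
$G=\coker\alpha$. If $\rank G\geq2$, then $2\tau\leq\deg G\leq d+r|m|$, which is
false for large $d$. So $\alpha$ is injective and $G$ has rank one and degree
$d+e$. By \eqref{eq_ss}, $G$ is a line bundle and $0\to E_0\to E\to G\to0$ does
not split. As $\Hom(G,E_0)=0$, the pairs given by such non-split extensions form a
projective bundle over $\Pic^{d+e}(C)\simeq J$ with fibers $\PP(\Ext^1(G,E_0))$.
The scheme $M_N$ is open in this bundle, projective, and non-empty by Corollary
\ref{cor_range}. Hence it is the whole bundle.
\end{proof}

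\section{Base loci and nef cones}\label{sec_nef}

In the next proposition, $\SB$ may be read either on $\mc P_L$, or on $\mc P$
relative to $J$.

\begin{proposition}\label{prop_base}
Let $(E,\alpha)\in\mc P_L$ and $\tau\in\Q$.
\begin{enumerate}
\item $(E,\alpha)\notin\SB(\theta(1,\tau))$ if and only if $(E,\alpha)$ is
semistable at $\tau$.
\item If $E$ is locally free and $\coker\alpha$ is torsion, then
$(E,\alpha)\notin\SB(\lambda)$.
\item If $\coker\alpha$ is torsion and non-zero, then
$(E,\alpha)\in\SB(\theta(a,b))$ for all rational $a<0$ and $b$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct sections on all of $\mc P$, and prove vanishing on $\mc P_L$. This
covers both readings.

\smallskip
\emph{Step 1: construction of sections.}
For (2), choose $x\in C$ with $\alpha(x)$ surjective. The $s\times s$ minors of
the universal map at $x$ are sections of $\lambda$ that do not all vanish at
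$(E,\alpha)$. They are defined on the large open substack where $E$ is locally
free, so they extend to $\mc P$.

Now let $(E,\alpha)$ be semistable at $\tau$. We claim that some bundle $F$ of
slope $g-1-\tau$ satisfies
\begin{equation}\label{eq_F}
H^0(E\otimes F)=0,\qquad H^1(\coker\alpha\otimes F)=0 .
\end{equation}
Let $S$ run through the HN factors of positive rank of $E$ and of $\coker\alpha$.
By (D), there are bundles $F_S$ such that $S\otimes F_S$ has no cohomology. The
slope of $F_S$ is $g-1-\mu(S)$. Replacing each $F_S$ by a direct sum of copies of
itself, we may assume that they have a common rank $\rho$ with $\rho\tau\in\Z$.

If $S$ is a factor of $E$, then $\mu(S)\leq\tau$. So $F_S$ has a subsheaf $F$ of
rank $\rho$ and slope $g-1-\tau$, and $H^0(S\otimes F)=0$. If $S$ is a factor of
$\coker\alpha$, then $\mu(S)\geq\tau$. So $F_S$ is contained in a bundle $F$ of
that rank and slope, and $H^1(S\otimes F)=0$. These are finitely many non-empty
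open conditions on an irreducible stack of bundles. A general $F$ satisfies all of
them, and \eqref{eq_F} follows.

By \eqref{eq_F}, the map $H^1(E_0\otimes F)\to H^1(E\otimes F)$ is surjective.
Choose a subspace $V$ on which it is bijective. The universal pair gives a map
\[
V\otimes\mc O_{\mc P}\to R^1p_*(\mc E\otimes p_C^*F).
\]
Locally on $\mc P$, represent $Rp_*(\mc E\otimes p_C^*F)$ by a map of vector
bundles $\partial:K^0\to K^1$, and lift the map above to
$\sigma:V\otimes\mc O\to K^1$. Then
\[
(\partial,\sigma):K^0\oplus(V\otimes\mc O)\to K^1
\]
is a map of bundles of equal rank, and it is bijective at $(E,\alpha)$. Its
determinant is a local section of $-\det Rp_*(\mc E\otimes p_C^*F)$ which depends
neither on the lift nor on the complex. These local sections therefore glue. By
\eqref{eq_twist} we obtain a section of $\rho\,\theta(1,\tau)$ that does not
vanish at $(E,\alpha)$.

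\smallskip
\emph{Step 2: vanishing of sections.}
Let $A\subset E$ be a subsheaf with $\mu_{\min}(A)\geq m$, and put $B=E/A$. Then
$A\oplus B\in\mc B_L$. Let $\iota$ be the inclusion of $\{0\}\times C$ in
$\PP^1\times C$, and define
\[
\mc E^-\coloneqq\ker(p_C^*E\to\iota_*B),\qquad
\mc E^+\coloneqq\mc E^-\otimes p^*\mc O_{\PP^1}(1).
\]
Both sheaves are flat over $\PP^1$, with fiber $A\oplus B$ at $0$ and $E$
elsewhere. There is an exact sequence
\[
0\to p_C^*E\to\mc E^+\to\iota_*A\to0 .
\]
So $\alpha$ makes $\mc E^+$ a family of pairs, and it does the same for $\mc E^-$
if $\im\alpha\subset A$. We get morphisms $f^\pm:\PP^1\to\mc P_L$ whose value away
from $0$ is $(E,\alpha)$.

By additivity, $\lambda$ and $\nu$ have degrees $\rank A$ and $\chi(A)$ along
$f^+$. Along $f^-$ their degrees are $-\rank B$ and $-\chi(B)$. Thus
\begin{align*}
\deg(f^+)^*\theta(a,b)&=b\rank A-a\deg A,\\
\deg(f^-)^*\theta(a,b)&=a\deg B-b\rank B .
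\end{align*}
If one of these degrees is negative, then $(E,\alpha)\in\SB(\theta(a,b))$. It
remains to choose $A$.

If $\mu_{\max}(E)>\tau$, let $A$ be the first HN step of $E$. Then
$\theta(1,\tau)$ is negative along $f^+$.

If $\coker\alpha\neq0$, let $B$ be its last HN quotient and put $A=\ker(E\to B)$.
Then $\mu_{\min}(A/\im\alpha)\geq\mu(B)\geq\mu_{\min}(E)\geq m$. So
$\mu_{\min}(A)\geq m$ by \eqref{eq_image}, and $f^-$ is defined. When
$\mu_{\min}(\coker\alpha)<\tau$, the class $\theta(1,\tau)$ is negative along
$f^-$, which completes (1). When $\coker\alpha$ is torsion, $\theta(a,b)$ has
degree $a\deg B$ along $f^-$, which gives (3).
\end{proof}

Let $1\leq i\leq\ell$. Since $M_i$ is large in $\mc P$, sections on $M_i$ and
$M_{i,L}$ extend to $\mc P$ and $\mc P_L$. So Proposition \ref{prop_base} also
describes stable base loci on $M_i$ and $M_{i,L}$.

\begin{proof}[Proof of Theorem \ref{thm_cones} \textup{(1)}]
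The group $\Pic(M_{i,L})=\Z^2$ is torsion free, and its divisible subgroup
$\Pic^0$ is zero. A numerically trivial line bundle has a multiple in $\Pic^0$,
so it is trivial. Together with Theorem \ref{thm_SQM} (1), this shows that
\begin{equation}\label{eq_N1}
\Pic(M_i/J)_\Q=N^1(M_i/J)_\Q\simeq N^1(M_{i,L})_\Q=\Pic(M_{i,L})_\Q,
\end{equation}
with basis $\lambda,\nu$.

By Proposition \ref{prop_base} (1) and (2), the classes $\theta_{i-1}$ and
$\theta_i$ are semiample on $M_i$ over $J$, and hence on $M_{i,L}$. If
$\Nef(M_{i,L})$ were larger than $\langle\theta_{i-1},\theta_i\rangle$, then the
rational classes just beyond one of the two edges would be ample. So it is enough
to check that such classes are not semiample.

Consider first the edge $\theta_i$. If $i\leq N$, Lemma \ref{lem_walls} (2) gives
a point of $M_{i,L}$ that is not semistable at any $\tau>\tau_i$, and Proposition
\ref{prop_base} (1) applies. If $i=N+1$, Lemma \ref{lem_U} (2) gives a point of
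$M_{i,L}$ with non-zero torsion cokernel, and Proposition \ref{prop_base} (3)
applies.

Next suppose that $\theta(1,\tau)$ is semiample on $M_{i,L}$ for some $\tau$
slightly below $\tau_{i-1}$. Then every point of $M_{i,L}$ is semistable at
$\tau$. This is impossible for $i=1$. For $i\geq2$ it makes the projective variety
$M_{i,L}$ an open subset of the variety $M_{i-1,L}$, so the two are equal. This
contradicts Lemma \ref{lem_walls} (2) for the wall $\tau_{i-1}$.

Hence $\Nef(M_{i,L})=\langle\theta_{i-1},\theta_i\rangle$ for every $L$, and
$\Nef(M_i/J)$ is the same cone. The statement for $M'_j$ follows by applying this
to $(E^0,k,n)$ and using \eqref{eq_dual}.
\end{proof}

\section{Proof of the main theorem}\label{sec_main}

It remains to find the effective and movable cones. Whether a class is effective
or movable can be tested on the stack of pairs, because $M_i$ is large in it. The
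argument below is valid both on the fiber over $[L]$ and relative to $J$.

The cones are convex and lie in a plane. So it suffices to exhibit, for each of
them, two independent classes that belong to it and lie on its boundary. We call
such classes \emph{edges}. Proposition \ref{prop_base} (1) and Corollary
\ref{cor_range} show that, for rational $\tau$,
\begin{equation}\label{eq_range}
\begin{aligned}
\theta(1,\tau)\text{ is effective}&\iff\tau_0\leq\tau\leq\tau_{\max},\\
\theta(1,\tau)\text{ is movable}&\iff\tau_0\leq\tau\leq\tau_\ell .
\end{aligned}
\end{equation}
In particular, $\theta(s,d)=s\theta_0$ is always an edge of both cones. We now
determine the other edge.

\subsection{The case $s>r$}
By \eqref{eq_range}, the second edge of $\Eff$ is $\theta(1,\tau_{\max})$, a
positive multiple of $\theta(s-r,d+e)$. The second edge of $\Mov$ is
$\theta_\ell$.

\subsection{The case $s=r$}
By Proposition \ref{prop_base} (2) and Lemma \ref{lem_U} (1), $\lambda$ is
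movable. A general pair has a torsion cokernel of length $d+e>0$. So by
Proposition \ref{prop_base} (3), no class $\theta(a,b)$ with $a<0$ is effective.
Thus $\theta(0,d+e)=(d+e)\lambda$ is the second edge of both cones.

\subsection{The case $s=r-1$}
Again $\lambda$ is movable. By Lemma \ref{lem_U} (2), the pairs in $\mc U_L$ with
non-zero cokernel form a divisor. By Proposition \ref{prop_base} (3), this divisor
lies in $\SB(\theta(a,b))$ whenever $a<0$. So $\lambda$ is the second edge of
$\Mov$.

To treat $\Eff$, put $H=L\otimes\det E^0$, a line bundle of degree $n$. The dense
open substack $\mc Q'_L\subset\mc P_L$ is the projective space
$\PP(\Hom(E^0,H))$, and $\mc E'=\mc O(1)\boxtimes H$ on it. By \eqref{eq_dual},
$\theta(-1,b)$ has degree $b-n$ on this space, so it is not effective for $b<n$.

Choose a line bundle $F$ of degree $n+g-1$ such that $H^{-1}\otimes F$ has no
cohomology. As $n$ is large, $H^1(E\otimes F)=0$ for all $E\in\mc B$. The
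universal pair therefore induces a map of vector bundles
\[
H^0(E_0\otimes F)\otimes\mc O_{\mc P}\to p_*(\mc E\otimes p_C^*F).
\]
By \eqref{eq_univ}, it is an isomorphism along $\mc Q'_L$. By \eqref{eq_twist},
its determinant is a section of $(n+g-1)\lambda+\nu=\theta(-1,n)$, and this
section is non-zero on $\mc P_L$. Hence $\theta(-1,n)=\theta(s-r,d+e)$ is the
second edge of $\Eff$.

\subsection{The case $2\leq s\leq r-2$}
By Theorem \ref{thm_SQM} (2), the spaces $M_i$ and $M'_j$ have the same effective
and movable cones. Applying \eqref{eq_range} to $(E^0,k,n)$ shows that
$\theta'(k,n)$ is an edge of both. By \eqref{eq_dual}, this class is
$\theta(s-r,d+e)=k\theta'_0$.

\subsection{Conclusion}
This proves Theorem \ref{thm_cones} (2) and the formula in (3). The nef cones
$\langle\theta_{i-1},\theta_i\rangle$ for $1\leq i\leq\ell$ fill
$\langle\theta_0,\theta_\ell\rangle$, which is the movable cone if $s\geq r-1$.
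If $s\leq r-2$, they fill $\langle\theta_0,\lambda\rangle$, and the nef cones of
the $M'_j$ fill the remaining part $\langle\lambda,\theta'_0\rangle$. This
completes (3).

Together with Theorem \ref{thm_SQM}, \eqref{eq_N1} and Theorem \ref{thm_cones}
(1), we have now verified the three conditions of Definition \ref{def_MDS}, both
for $M_{i,L}$ and for $M_i\to J$. This finishes the proof of Theorem
\ref{thm_cones}. By \eqref{eq_quot}, the case $2\leq s\leq r$, $i=N+1$ is the
assertion for Quot schemes. \qed

\end{document}
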